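\documentclass[11pt]{article}

\usepackage[margin=7em]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\makeatletter
\def\blfootnote{\gdef\@thefnmark{}\@footnotetext}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\qedsymbol}{\ensuremath{\blacksquare}}

\begin{document}

\title{Singular values of triangular random matrices by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\blfootnote{MSC2020 Subject Classifications: 60B20, 62E15.}
\blfootnote{Keywords: Triangular random matrices, singular values, biorthogonal
Laguerre ensemble, moments, polynomial interpolation.}

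\begin{abstract}
We give a short, self-contained proof of the theorem of Cheliotis that realizes the
biorthogonal Laguerre ensemble as the squared singular values of a triangular random
matrix. The moments of the squared singular values are polynomials in the parameters
of the matrix, and we identify them from their zeros at non-positive integers. The proof
needs no Jacobian for eigenvalues, no integral over the unitary group, and no
interlacing.
\end{abstract}

\section{Introduction and statement of the results}

\subsection{The Laguerre ensembles}

Throughout, $n$ is a fixed positive integer, and we write
$$N:=\frac{n(n-1)}{2},\qquad \Delta(x):=\prod_{1\le i<j\le n}(x_i-x_j),\qquad
W:=\{x\in\R^n: x_1>\cdots>x_n>0\}.$$
A classical fact about an $n\times p$ matrix of independent standard complex Gaussians,
$p\ge n$, is that its squared singular values have density on $W$ proportional to
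$\Delta(x)^2\prod_j x_j^{p-n}e^{-x_j}$. Replacing one factor $\Delta(x)$ by
$\prod_{i<j}(x_i^\theta-x_j^\theta)$, and $p-n$ by any real number greater than $-1$,
gives the biorthogonal Laguerre ensemble of Muttalib \cite{Mut} and Borodin \cite{Bor}.
Cheliotis \cite{Che} found a matrix model for it, which we now describe.

\subsection{The triangular model}

For $c=(c_1,\ldots,c_n)\in(0,\infty)^n$, let $X$ be an $n\times n$ lower triangular
matrix with independent entries. Below the diagonal they have the standard complex
Gaussian density $\pi^{-1}e^{-|z|^2}$, while $X_{k,k}$ has density
$$\frac{1}{\pi\Gamma(c_k)}\,e^{-|z|^2}|z|^{2(c_k-1)},\qquad z\in\CC.$$
Let $\Lambda$ be the vector of the eigenvalues of $XX^*$, in decreasing order.

\begin{theorem}\label{DensityThm}
{\rm (i)} If $c_1,\ldots,c_n$ are distinct, then $\Lambda$ has density
\begin{equation}\label{General}
\frac{1}{\Delta(c)\prod_{k=1}^n\Gamma(c_k)}\;e^{-\sum_j x_j}\,\Delta(x)\,
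\det\big(x_j^{c_k-1}\big)_{1\le j,k\le n}\,\one_W(x).
\end{equation}
{\rm (ii)} Let $c_k=\theta(k-1)+b$ with $\theta\ge0$ and $b>0$. If $\theta>0$, then
$\Lambda$ has density
\begin{equation}\label{Positive}
\frac{\theta^{-N}}{\prod_{j=1}^{n-1}j!\,\prod_{k=1}^n\Gamma(c_k)}\;
\prod_{j=1}^n x_j^{b-1}e^{-x_j}\prod_{i<j}(x_i-x_j)(x_i^\theta-x_j^\theta)\,\one_W(x),
\end{equation}
and if $\theta=0$, it has density
\begin{equation}\label{Zero}
\frac{1}{\Gamma(b)^n\prod_{j=1}^{n-1}j!}\;
\prod_{j=1}^n x_j^{b-1}e^{-x_j}\prod_{i<j}(x_i-x_j)(\log x_i-\log x_j)\,\one_W(x).
\end{equation}
\end{theorem}

Part (ii) is the main result of \cite{Che}, Theorem 4 there. The choice $\theta=0$,
$b=1$ gives the triangular matrix with i.i.d.\ Gaussian entries. Part (i) is the
extension due to Forrester and Wang \cite{FW}. Our contribution is the proof.

\begin{remark}
The proof in \cite{Che} computes the density of $XX^*$ from two Jacobians and applies
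Weyl's integration formula. This leaves an integral over the unitary group, which is
evaluated with Baryshnikov's theorem \cite{Bar} on the eigenvalues of minors. Forrester
\cite{For} identifies it as the Gelfand--Naimark integral.

The simplest earlier proof known to us is that of \cite{FW}, which develops \cite{AMW}.
It is an induction on $n$. The transition density between the spectra of consecutive
corners is obtained from a theorem of Forrester and Rains \cite{FR} on the zeros of
random rational functions, and is then integrated over interlacing sequences. This also
gives the joint law of the spectra of all the corners, which we do not consider.

Both proofs rest on a nonlinear change of variables to eigenvalue coordinates, followed
by a multiple integral over auxiliary eigenvalues. We avoid both steps, and we quote no
result about random matrices. The matrix computations that remain are one $2\times2$
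singular value decomposition and one linear substitution.
\end{remark}

\subsection{Singular values and diagonal entries}

Let $\gamma:=(|X_{1,1}|^2,\ldots,|X_{n,n}|^2)$. Its coordinates are independent, and
$\gamma_k$ has the gamma density $t^{c_k-1}e^{-t}/\Gamma(c_k)$. We deduce
Theorem \ref{DensityThm} from the following identity.

\begin{theorem}\label{MomentThm}
For every $c\in(0,\infty)^n$ and every symmetric polynomial $F$ in $n$ variables,
\begin{equation}\label{Identity}
\Delta(c)\,\ev F(\Lambda)=\ev\{\Delta(\gamma)F(\gamma)\}.
\end{equation}
\end{theorem}

The reason is that the two sides are polynomials in $c$ with the same terms of top
degree and with enough common zeros to force equality.

\begin{remark}
The ingredients have precedents, although we prove all of them below.

i) Identifying a symmetric polynomial by its zeros at integer points is the method of
Sahi \cite{Sah} and Okounkov \cite{Oko}; see also Section 3 of \cite{OO}. When $F$ is a
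Schur polynomial, \eqref{Identity} says that $\ev F(\Lambda)$ is, up to sign, a factorial
Schur polynomial in $-c$.

ii) The statement of Lemma \ref{SymmetryLemma} appears in \cite{For}. Our proof is a
version of the usual reduction to rank one in the theory of spherical functions.

iii) Lemma \ref{LaplaceLemma} and its proof are classical. It gives the Laplace transform
of a Riesz distribution (Chapter VII of \cite{FK}). The polynomials obtained by
differentiating such transforms are familiar in analysis on symmetric cones
\cite{FK,FaW}.

We have not seen these ideas used to derive the eigenvalue density.
\end{remark}

\textbf{Orientation:} Section \ref{MomentSec} establishes Theorem \ref{MomentThm}, and
Section \ref{DensitySec} derives Theorem \ref{DensityThm} from it.

\section{The moments. Proof of Theorem \ref{MomentThm}}\label{MomentSec}

\begin{lemma}\label{SymmetryLemma}
The law of $\Lambda$ does not change when $c_1,\ldots,c_n$ are permuted.
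\end{lemma}

\begin{proof}
It suffices to exchange $c_k$ and $c_{k+1}$. Write
$$X=\begin{pmatrix} *&0&0\\ G&B&0\\ {*}&H&*\end{pmatrix},$$
where $B$ is the $2\times2$ block in rows and columns $k,k+1$. Let $B'$ be $B$ with its
diagonal entries exchanged. We have to show that putting $B'$ in place of $B$ does not
change the law of $\Lambda$.

Condition on $B$. Since $BB^*$ and $B'(B')^*$ have the same trace and determinant, $B$
and $B'$ have the same singular values, so $B'=UBV$ with $U,V$ unitary. The matrix
$\diag(I,U,I)\,X\,\diag(I,V,I)$ has the same singular values as $X$, and comes from $X$
by replacing $(G,B,H)$ with $(UG,B',HV)$. Finally, $(UG,HV)$ has the same Gaussian law as
$(G,H)$ and is independent of the starred blocks.
\end{proof}

For a Hermitian $n\times n$ matrix $S$, let $D_k(u)$ be the determinant of the submatrix
of $I-uS$ in rows and columns $k,\ldots,n$, and let $D_{n+1}:=1$. Thus $D_k$ is a
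polynomial of degree at most $n-k+1$, and
$D_k(u)=1-u\sum_{j\ge k}S_{j,j}+O(u^2)$.

\begin{lemma}\label{LaplaceLemma}
If $u\in\R$ and $I-uS$ is positive definite, then
\begin{equation}\label{Laplace}
\ev\, e^{u\tr(SXX^*)}=\prod_{k=1}^n\left(\frac{D_{k+1}(u)}{D_k(u)}\right)^{c_k+k-1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $I-uS=T^*T$ with $T$ lower triangular, with diagonal $t_1,\ldots,t_n>0$. Then
$D_k(u)=t_k^2\cdots t_n^2$. The expectation equals
$$C\int e^{-\tr\{(Tx)(Tx)^*\}}\prod_{k=1}^n|x_{k,k}|^{2(c_k-1)}\,dx,$$
where $x$ runs over the complex lower triangular matrices and $C$ is the normalizing
constant of the density of $X$. Substitute $y=Tx$. This linear map is triangular, with
diagonal coefficient $t_k$ at each of the $k$ complex entries of row $k$, so its real
determinant is $\prod_k t_k^{2k}$. Also $y_{k,k}=t_kx_{k,k}$. The expectation is
therefore $\prod_k t_k^{-2(c_k+k-1)}$.
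\end{proof}

In proving \eqref{Identity} we may assume that $F$ is homogeneous, say of degree $d$.
Put $P(c):=\ev F(\Lambda)$. For $m\in\N^n$, where $\N=\{0,1,\ldots\}$, let
$|m|:=m_1+\cdots+m_n$.

\begin{lemma}\label{ZerosLemma}
{\rm (i)} $P$ is a polynomial, equal to $F$ plus terms of degree less than $d$.

{\rm (ii)} $\Delta(-m)P(-m)=0$ for every $m\in\N^n$ with $|m|<N+d$.
\end{lemma}

\begin{proof}
(i) The value of $F$ at the eigenvalues of a Hermitian matrix $A$ is a homogeneous
polynomial of degree $d$ in the entries of $A$. Like every homogeneous polynomial, it is
a linear combination of $d$-th powers of linear forms, say
$\sum_S\alpha_S\{\tr(SA)\}^d$ with finitely many Hermitian $S$. Hence
$P=\sum_S\alpha_SP_S$, where $P_S(c)$ is the $d$-th derivative at $u=0$ of the right side
of \eqref{Laplace}.

That side is defined near $u=0$ for all $c\in\R^n$, and equals
$$\exp\Big\{\sum_{k=1}^n(c_k+k-1)\,\ell_k(u)\Big\},\qquad
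\ell_k(u):=\log\frac{D_{k+1}(u)}{D_k(u)}=S_{k,k}\,u+O(u^2).$$
Only the powers $0,\ldots,d$ in the exponential series contribute to the coefficient of
$u^d$. So $P_S$ is a polynomial on $\R^n$, equal to
$(\sum_kS_{k,k}c_k)^d=\{\tr(S\diag(c))\}^d$ plus terms of degree less than $d$. Since
$\sum_S\alpha_S\{\tr(S\diag(c))\}^d=F(c)$, the claim follows.

(ii) If two coordinates of $m$ agree, then $\Delta(-m)=0$. Otherwise, since the polynomial
$P$ is symmetric by Lemma \ref{SymmetryLemma}, we may assume $m_1<\cdots<m_n$. The
integers $\mu_k:=m_k-k+1$ then satisfy $0\le\mu_1\le\cdots\le\mu_n$. Set $\mu_0:=0$. At
$c=-m$, the right side of \eqref{Laplace} is
$$\prod_{k=1}^nD_k(u)^{\mu_k-\mu_{k-1}},$$
a polynomial in $u$ of degree at most
$\sum_k(n-k+1)(\mu_k-\mu_{k-1})=\sum_k\mu_k=|m|-N<d$. Its $d$-th derivative is zero.
Thus $P_S(-m)=0$ for every $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MomentThm}]
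For $m\in\N^n$, write $x^m:=\prod_kx_k^{m_k}$. The moments of $\gamma$ are
$$\ev(\gamma^m)=(c)_m:=\prod_{k=1}^nc_k(c_k+1)\cdots(c_k+m_k-1).$$
Since $(c)_m$ is $c^m$ plus terms of lower degree, these polynomials form a basis, and
Lemma \ref{ZerosLemma}(i) lets us write
$$\Delta(c)P(c)=\sum_{|m|\le N+d}a_m\,(c)_m,\qquad\text{where}\qquad
\sum_{|m|=N+d}a_m\,x^m=\Delta(x)F(x).$$
So \eqref{Identity} follows if $a_m=0$ whenever $|m|<N+d$. Suppose not, and choose $m$
with $a_m\ne0$ and $|m|$ minimal. Note that $(-m)_l\ne0$ exactly when $l_k\le m_k$ for
all $k$. Hence a single term of the expansion survives at $c=-m$, and
$\Delta(-m)P(-m)=a_m\,(-m)_m\ne0$. This contradicts Lemma \ref{ZerosLemma}(ii).
\end{proof}

\section{The density. Proof of Theorem \ref{DensityThm}}\label{DensitySec}

Let $f$ be the function that the theorem asserts to be the density.

\smallskip

\noindent\textsc{Claim}: $\ev F(\Lambda)=\int F(x)f(x)\,dx$ for every symmetric
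polynomial $F$.

\smallskip

For distinct $c_k$, write the right side of \eqref{Identity} as an integral over
$(0,\infty)^n$ and split it according to the order of the coordinates. As $\Delta F$ is
antisymmetric, we get
$$\Delta(c)\,\ev F(\Lambda)=\int_WF(x)\,\Delta(x)\,
\det\left(\frac{x_j^{c_k-1}e^{-x_j}}{\Gamma(c_k)}\right)_{1\le j,k\le n}dx,$$
which is the claim for \eqref{General}. If $c_k=\theta(k-1)+b$ with $\theta>0$, then
\eqref{General} equals \eqref{Positive}, because
$$\det\big(x_j^{c_k-1}\big)=(-1)^N\prod_jx_j^{b-1}\prod_{i<j}(x_i^\theta-x_j^\theta),
\qquad \Delta(c)=(-\theta)^N\prod_{j=1}^{n-1}j!.$$
For \eqref{Zero}, let $\theta\downarrow0$ in the claim for \eqref{Positive}. The left side
is a polynomial in $c$, hence continuous. On the right side dominated convergence
applies, since $0\le(s^\theta-t^\theta)/\theta\le(1+s)(\log s-\log t)$ for $s>t>0$ and
$0<\theta\le1$. This proves the claim.

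It remains to see that these moments determine the law. Let $\nu$ be the law of $\Lambda$
minus $f(x)\,dx$, and let $\bar\nu$ be the average of $\nu$ over all permutations of the
coordinates. By the claim, every moment of $\bar\nu$ is zero. Moreover
$e^{\frac12\sum_j|x_j|}$ is $|\bar\nu|$-integrable, by the form of $f$ and by
\eqref{Laplace} with $S=I$, $u=1/2$. So the Fourier transform of $\bar\nu$ is real
analytic on $\R^n$ with zero Taylor series at the origin, and $\bar\nu=0$. Sorting the
coordinates maps $\bar\nu$ to $\nu$, whence $\nu=0$. \qed

\end{document}
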